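\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\iK}{\mathsf{IPC}_{\Box}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\hs}{\heartsuit}

\title{Blok's Dichotomy for Intuitionistic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Blok's dichotomy for intuitionistic modal logic: a normal logic with $\Box$ is either the only logic with its Kripke frames, or it shares them with continuum many others. The same holds for image-finite frames, for finite frames, and for any class of complete algebras. It also holds over Fischer Servi's $\IK$, over constructive $\mathsf{CK}$, and over every normal logic of rank 1 which allows a state to see a whole space. This contrasts with the antidichotomy theorem for finite frames of superintuitionistic logics. Our main tool is a step-by-step construction of algebras in which a monotone formula has no fixed point. As applications, we obtain explicit incomplete axiomatizations, show that axiomatization problems are undecidable, and prove that consistency is undecidable for extensions of $\IK$.
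\end{abstract}

\section{Introduction}

In classical modal logic the gap between descriptive frames and Kripke frames is well understood. Fine \cite{Fine74a} proposed to measure it by the \emph{degree of incompleteness} of a logic, which is the number of logics having the same Kripke frames. Blok \cite{Blok} proved that this number is always $1$ or $2^{\aleph_0}$, and that a consistent logic has degree $1$ exactly when it is a union-splitting (see also \cite[Section 10.5]{CZ}). His theorem has been extended to neighbourhood frames \cite{Dziobiak,Chagrova}, to complete and to completely additive Boolean algebras with operators \cite{Litak08,HL}, and to tense logics \cite{Chen}.

Intuitionistic modal logics have the same two kinds of semantics \cite{WZ}. Answering questions from \cite{Litak14,dGP}, Almeida and Bezhanishvili \cite{AB} represented their descriptive frames as coalgebras on Esakia spaces, and their image-finite Kripke frames as coalgebras on image-finite posets. They also proposed a general study of coalgebraic intuitionistic logics. Every logic is complete for the first semantics, so a basic question for such a study is how much of a logic is determined by the second.

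There are reasons to expect an answer different from Blok's. Without modalities, the dichotomy fails for finite frames: G.~Bezhanishvili, N.~Bezhanishvili and Moraschini \cite{BBM} showed that every positive integer is the degree of the finite model property (fmp) of a superintuitionistic logic. Moreover, the classical proof depends on the fmp of union-splittings, and on Makinson's theorem that every consistent logic has a one-point frame \cite{Makinson}. The former fails over intuitionistic logic, and the latter fails over Fischer Servi's logic $\IK$. The closest earlier work we know is by Wolter \cite{Wolter}, who studied splittings of lattices of intuitionistic modal logics and lower covers of classical logics in them.

In this paper we show that the dichotomy nevertheless holds. We work over any \emph{base}, that is, a normal logic of rank 1 satisfying a simple one-step condition. We allow any semantics in which monotone formulas have fixed points. Call a logic \emph{guarded} if it is axiomatized over the base by formulas of the shape $\Box^n\bot\to\varphi$. Our main results are the following.
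\begin{enumerate}
\item Every degree is $1$ or $2^{\aleph_0}$ (Theorem \ref{dichotomy}).
\item Every consistent logic which is not guarded has degree $2^{\aleph_0}$ (Theorem \ref{continuum}). This covers the usual intuitionistic versions of $\mathsf{T}$, $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{S5}$ and $\mathsf{GL}$, as well as lax logic and the Kuznetsov--Muravitsky logic.
\item If the propositional part of the base is locally tabular and the semantics includes the finite algebras, then the consistent logics of degree $1$ are exactly the consistent union-splittings (Theorem \ref{tabular}). Blok's theorem is a special case.
\item Over the basic logic $\iK$ that description is false. We replace it by a reduction to logics containing some $\Box^n\bot$ (Theorem \ref{slices}).
\end{enumerate}

We follow Blok's plan of unravelling a countermodel and attaching an incomplete frame to it. Three changes make this plan work here. We unravel arbitrary algebras instead of finite frames. We attach an arbitrary model of the logic instead of a one-point frame. Finally, we derive incompleteness from the Knaster--Tarski theorem.

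The construction has three applications: (1) an explicit weakening of an axiom which does not change its frames, (2) the undecidability of whether a formula axiomatizes a given non-guarded logic, and (3) continuum many maximal consistent extensions of $\IK$ without frames, together with the undecidability of consistency over $\IK$.

Section \ref{prelim} fixes the setting, and Section \ref{blok} contains the constructions. The main results are proved in Section \ref{main} and the applications in Section \ref{apps}. Section \ref{concl} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Intuitionistic Modal Logics and their Algebras}

We use standard facts on Heyting and modal algebras, for which see \cite{CZ}. Fix a finite set $\Lambda$ of modalities of finite arity, one of which is a unary $\Box$. Formulas are built with these and the intuitionistic connectives. A \emph{$\Box$-formula} contains no modality other than $\Box$. We write $\Box^{\le k}\varphi$ for $\varphi\wedge\Box\varphi\wedge\dots\wedge\Box^k\varphi$.

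\begin{definition}
A (normal) \emph{logic} is a set of formulas which is closed under modus ponens, substitution and the rule $\varphi/\Box\varphi$, and which contains $\IPC$ and the formulas
\begin{equation}\tag{N}
\Box\top,\qquad \Box(p\wedge q)\leftrightarrow(\Box p\wedge\Box q),\qquad
\Box\bigwedge\nolimits_j(p_j\leftrightarrow q_j)\to(\hs\bar p\leftrightarrow\hs\bar q)\quad(\hs\in\Lambda).
\end{equation}
An \emph{algebra} is a Heyting algebra with operations for $\Lambda$ validating (N).
\end{definition}

Every logic $L$ is complete for the algebras validating it, which we call $L$-algebras. We write $\Log(A)$ for the logic of $A$, and $L\oplus\Gamma$ for the least logic containing $L\cup\Gamma$. For $\Lambda=\{\Box\}$ the least logic is $\iK$. Its \emph{frames} are posets $(X,\le)$ with a relation $R={\le}\circ R\circ{\le}$. We identify a frame with its algebra of upsets, where $\Box U=\{x:R[x]\subseteq U\}$. A frame is \emph{image-finite} if every ${\uparrow}x$ is finite.

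In an algebra $A$, write $a\equiv_e b$ when $e\wedge a=e\wedge b$. By (N),
\begin{equation}\label{compat}
\text{if } a_j\equiv_e b_j \text{ for all } j, \text{ then } \hs\bar a\equiv_{\Box e}\hs\bar b.
\end{equation}
So if $e\le\Box e$, then $\equiv_e$ is a congruence, and we denote the quotient by $A/e$. This applies to the increasing sequence of elements $\Box^n0$, and
\begin{equation}\label{quot}
A/\Box^n0\models\varphi\iff A\models\Box^n\bot\to\varphi .
\end{equation}
Consequently $\varphi\in L\oplus\Box^n\bot$ if and only if $\Box^n\bot\to\varphi\in L$.

\subsection{Coalgebraic Bases}

A formula has \emph{rank 1} if it is a propositional combination of formulas $\hs\bar\alpha$, where the $\alpha_j$ contain no modalities. Such formulas can be interpreted one step at a time, as in the step-by-step construction of free algebras \cite{BGJ}.

\begin{definition}
Let $H,H'$ be Heyting algebras. A \emph{step} from $H$ to $H'$ consists of a map $\hs:H^n\to H'$ for each $n$-ary $\hs\in\Lambda$. A valuation in $H$ then gives each rank 1 formula a value in $H'$. The step \emph{validates} the formula if this value is always $1$.
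\end{definition}

\begin{definition}
A \emph{base} is a logic $\B$ axiomatized by a consistent superintuitionistic logic $\B_0$ and a set $\B_1$ of rank 1 formulas including (N), subject to the following condition:
\begin{itemize}
\item[(W)] for every nontrivial Heyting algebra $H\models\B_0$ there is a step $\tau_H$ from $H$ to $\two=\{0,1\}$ which validates $\B_1$, and in which $\Box a=1$ if and only if $a=1$.
\end{itemize}
\end{definition}

Rank 1 axioms present an endofunctor on a variety (see e.g. \cite{KR}), so the descriptive frames of a base are coalgebras on a category of Esakia spaces. For $\iK$ a concrete such representation is the one in \cite{AB}. Condition (W) says that a single state can have all points of a given space as successors.

\begin{example}\label{bases}
The logic $\iK$ is a base. So is $\IK$ \cite{FS}, which has $\Lambda=\{\Box,\Diamond\}$ and the further axioms
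\begin{gather*}
\Box(p\to q)\to(\Diamond p\to\Diamond q),\qquad \neg\Diamond\bot,\qquad
\Diamond(p\vee q)\to(\Diamond p\vee\Diamond q),\\ (\Diamond p\to\Box q)\to\Box(p\to q).
\end{gather*}
For $\tau_H$, put $\Diamond a=1$ if and only if $a\neq0$. The same step serves for the constructive logic $\mathsf{CK}$, which keeps only the first of these axioms, and for all rank 1 logics in between (see \cite{dGSC}). The polymodal versions of these logics are bases too, once $\Box p$ is defined as $\bigwedge_i\Box_ip$. Finally, a base remains a base when $\B_0$ is consistently strengthened. In particular, classical $\mathsf K$ is a base.
\end{example}

From now on $\B$ is a base, all logics extend $\B$, and all algebras validate it. We fix the steps $\tau_H$, and write $\circ$ for the algebra $(\two,\tau_\two)$, in which $\Box$ is the identity.

\begin{lemma}\label{assemble}
Composing a step with Heyting homomorphisms, on either side, preserves the validity of $\B_1$. If $H=\prod_xH_x$ is a product of Heyting algebras validating $\B_0$, then any family of steps from $H$ to the $H_x$ validating $\B_1$ makes $H$ a $\B$-algebra.
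\end{lemma}
\begin{proof}
Heyting homomorphisms, and in particular projections, commute with the propositional connectives occurring inside and outside the modalities of a rank 1 formula.
\end{proof}

\subsection{Degrees of Incompleteness}

\begin{definition}
An algebra \emph{has fixed points} if each of its monotone unary polynomial functions has a fixed point. A \emph{semantics} is any class $\C$ of algebras having fixed points. The \emph{degree} $\deg_\C(L)$ is the number of logics which are validated by exactly the same members of $\C$ as $L$. We call $L$ \emph{$\C$-complete} if it is the logic of a subclass of $\C$.
\end{definition}

By the Knaster--Tarski theorem, an algebra has fixed points whenever its lattice is complete. Thus Kripke frames, image-finite frames, and topological and neighbourhood models all give semantics in this sense. The finite algebras give the degree of fmp of \cite{BBM}.

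\begin{definition}
The \emph{guarded part} of a logic $L$ is
\[
L_g=\B\oplus\{\Box^n\bot\to\varphi:\varphi\in L,\ n\in\omega\}.
\]
We call $L$ \emph{guarded} if $L=L_g$.
\end{definition}

By \eqref{quot}, $A\models L_g$ if and only if every $A/\Box^n0$ validates $L$. In particular, an algebra with $\Box0=0$ validates all guarded logics. Note also that $L_g$ depends only on the logics $L\oplus\Box^n\bot$.

Recall that $M$ is a \emph{splitting} if there is a logic $N$ such that every logic $L$ satisfies exactly one of $M\subseteq L$ and $L\subseteq N$. A \emph{union-splitting} is a join of splittings. We will need the following standard fact.

\begin{lemma}\label{splitting}
If $\B$ has the fmp, then a union-splitting is contained in every logic with the same finite algebras.
\end{lemma}
\begin{proof}
Let $M,N$ be as above. As $\B\subseteq N$, we have $M\not\subseteq\B$, so some finite algebra $F$ refutes $M$. Then $\Log(F)\subseteq N$, so $N$ is locally tabular and has the fmp. Hence whether $L\subseteq N$, and thus whether $M\subseteq L$, depends only on the finite $L$-algebras.
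\end{proof}

\section{Generalizing Blok}\label{blok}

In this section we give two ways of changing an algebra beyond modal depth $d$. The first produces incomplete logics, and the second produces complete ones. Both use $d+1$ copies of the algebra, each one seeing the previous one.

\begin{definition}
Let $H$ and $A$ be algebras. A \emph{tower} is a sequence of Heyting homomorphisms $\pi_0,\dots,\pi_d:H\to A$ such that $\pi_{i+1}(\hs\bar b)=\hs(\pi_i\bar b)$ for all $i<d$ and $\hs\in\Lambda$. An element $b\in H$ is \emph{coherent} if $\pi_ib\equiv_{\Box^i0}\pi_{i+1}b$ for all $i<d$.
\end{definition}

Dually, passing to coherent elements glues the copies of a point together whenever they cannot reach copy $0$.

\begin{lemma}\label{tower}
The coherent elements form a subalgebra $H'$ of $H$, and $\pi_i$ induces a homomorphism $H'\to A/\Box^i0$ for each $i\le d$. Moreover, for every valuation $v$ in $H'$:
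\begin{enumerate}
\item if $A\models\Box^d\bot\to\psi$, then $\pi_iv(\psi)\ge\Box^i0$ for all $i\le d$;
\item if $u$ is a valuation in $A$ with $\pi_iv(p)=u(p)$ for all $i$ and $p$, then $\pi_iv(\varphi)=u(\varphi)$ whenever $\varphi$ has modal depth at most $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar b$ be coherent and $1\le i\le d$. By \eqref{compat},
\[
\pi_i(\hs\bar b)=\hs(\pi_{i-1}\bar b)\equiv_{\Box^i0}\hs(\pi_i\bar b).
\]
For $i<d$ the right-hand side is $\pi_{i+1}(\hs\bar b)$. Since $\equiv_0$ identifies everything, this proves both claims of the first sentence. In (i), the algebra $A/\Box^i0$ validates $\psi$ because $\Box^i0\le\Box^d0$, so the homomorphism sends $v(\psi)$ to $1$. Item (ii) follows by induction on $\varphi$.
\end{proof}

\subsection{Grafts}

Let $P=\{2,4,8,\dots\}$. For $I\subseteq P$, let $\Omega_I$ be the classical Kripke frame on $\omega$ in which $n+1$ sees $n$, and every $n\in I$ also sees $0$.

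\begin{definition}\label{graft}
Let $A$ and $D$ be algebras with $D$ nontrivial, let $d\in\omega$, and let $(W,R)$ be a classical Kripke frame having some $\Omega_I$ as a generated subframe. Add new points to form $Z=W\sqcup\{y_0,\dots,y_{d+1}\}$. Put $S(y_{j+1})=\{y_j\}$, and $S(w)=R[w]\cup\{y_{d+1}\}$ for $w\in W$. Let
\[
H=A^{d+1}\times D\times\two^Z .
\]
We denote the coordinates of $b\in H$ by $\pi_0b,\dots,\pi_db$, by $\pi_Db$, and by $b(z)$ for $z\in Z$. Using Lemma \ref{assemble}, make $H$ an algebra with the following steps:
\begin{enumerate}
\item at coordinate $i+1$, apply $\pi_i$ and then the modalities of $A$;
\item at coordinate $0$, evaluate at $y_0$, and apply $\tau_\two$ and then the homomorphism $\two\to A$;
\item at coordinate $D$, apply $\pi_D$ and then the modalities of $D$;
\item at $y_0$, apply $\tau_H$;
\item at any other $z\in Z$, restrict to $S(z)$ and apply $\tau_{\two^{S(z)}}$. For all $n\in\omega\setminus(I\cup\{0\})$ we use the same step $\tau_{\two\times\two}$, listing $S(n)$ as $(n-1,y_{d+1})$.
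\end{enumerate}
Call $b$ \emph{settled} if $n\mapsto b(n)$ is constant on $\omega$ outside a set of asymptotic density zero. The \emph{graft} $E=E(A,D,d,W)$ consists of the elements which are settled, and coherent for the tower $\pi_0,\dots,\pi_d$.
\end{definition}

\begin{lemma}\label{refute}
The graft is a subalgebra of $H$. It refutes every formula of modal depth at most $d$ which $A$ refutes.
\end{lemma}
\begin{proof}
Settled elements are closed under the Heyting operations. Fix settled $\bar b$. Outside the set $I\cup\{0\}$, which has density zero, $(\hs\bar b)(n)$ is one and the same function of $\bar b(n-1)$. So $\hs\bar b$ is settled. For each $a\in A$, the element with all $\pi_i$-coordinates equal to $a$ and all other coordinates $0$ lies in $E$. Now apply Lemma \ref{tower}.
\end{proof}

The point of the graft is that any failure of a suitable formula $\psi$ defines the set $W$, so that we can speak about $(W,R)$. For a $\Box$-formula $\theta$ and a formula $\gamma$, the \emph{relativization} $\theta^\gamma$ fixes variables, commutes with the propositional connectives, and satisfies $(\Box\eta)^\gamma=\Box(\gamma\to\eta^\gamma)$. With $d$ understood, put
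\[
\gamma_\psi=\Box^{\le d+2}\neg\Box^{\le d+3}\psi,\qquad
\theta[\psi]=\gamma_\psi\to\theta^{\gamma_\psi},\qquad
\theta\langle\psi\rangle=\Box^{\le d+3}(\theta[\psi])\to\psi .
\]
A logic containing $\psi$ contains $\neg\gamma_\psi$, $\theta[\psi]$ and $\theta\langle\psi\rangle$. Conversely, a logic containing both $\theta[\psi]$ and $\theta\langle\psi\rangle$ contains $\psi$.

For $b\in E$ let $\rho(b)=\{w\in W:b(w)=1\}$. Given a valuation $v$ in $E$, let $\|\theta\|_v$ be the classical truth set of $\theta$ in $(W,R)$ under the valuation $p\mapsto\rho(v(p))$.

\begin{proposition}\label{key}
Assume that $D\models\psi$ and $A\models\Box^d\bot\to\psi$. Let $\theta$ be a $\Box$-formula.
\begin{enumerate}
\item If $\|\theta\|_v=W$ for all valuations $v$ in $E$, then $E\models\theta[\psi]$.
\item If $\|\theta\|_v\ne W$ for all valuations $v$ in $E$, then $E\models\theta\langle\psi\rangle$.
\end{enumerate}
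\end{proposition}
\begin{proof}
Let $c\in E$ be given by $\pi_ic=\Box^i0$, $\pi_Dc=1$, and $c(z)=0$ for $z\in Z$. Then $c\le\Box c$. Let $g\in E$ be $1$ at the points of $W$ and $0$ at all other coordinates.

If $b\neq1$, then $(\Box b)(y_0)=0$. Following the steps of Definition \ref{graft}, we get, for $j\le d+1$, $i\le d$ and $w\in W$,
\begin{equation}\label{spread}
(\Box^{j+1}b)(y_j)=0,\qquad \pi_i(\Box^{i+2}b)=\Box^i0,\qquad(\Box^{d+3}b)(w)=0 .
\end{equation}
Hence $\Box^{\le d+3}b\le c$ for every $b\ne1$.

Fix a valuation $v$. If $v(\psi)=1$, then both $\theta[\psi]$ and $\theta\langle\psi\rangle$ have value $1$. So suppose that $v(\psi)\neq1$. By the assumptions and Lemma \ref{tower}(i), $c\le v(\psi)$. Since $c\le\Box c$, it follows that $\Box^{\le d+3}v(\psi)=c$.

We claim that $v(\gamma_\psi)=g$. Put $b=\neg c$, so that $v(\gamma_\psi)=\Box^{\le d+2}b$. We have $\pi_Db=0$, and so $b\neq1$, since $D$ is nontrivial. By \eqref{spread} and $\pi_ib=\neg\Box^i0$, the element $\Box^{\le d+2}b$ is $0$ at every coordinate outside $W$. On the other hand, $b(z)=1$ for all $z\in Z$. Induction on $k$ gives $(\Box^kb)(y_j)=1$ for $k\le j$, and then $(\Box^kb)(w)=1$ for $k\le d+2$ and $w\in W$. This proves the claim.

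As $g(y_{d+1})=0$, we have $\rho(\Box(g\to a))=\{w\in W:R[w]\subseteq\rho(a)\}$ for all $a\in E$. By induction on $\theta$, it follows that $\rho(v(\theta^{\gamma_\psi}))=\|\theta\|_v$. Therefore $v(\theta[\psi])=1$ if and only if $\|\theta\|_v=W$. This gives (i). In case (ii) it gives $\Box^{\le d+3}v(\theta[\psi])\le c\le v(\psi)$, as required.
\end{proof}

We now choose $\theta$. The idea of using an algebra of subsets of $\omega$ which omits the even numbers goes back to Thomason \cite{Thomason72}. Put
\[
\sigma(p)=\Box(\Box\bot\vee p),\qquad t(p)=\neg\sigma(\bot)\wedge\sigma(\sigma(p)),\qquad
\psi^\flat=(p\leftrightarrow t(p))\langle\psi\rangle,
\]
where $p$ does not occur in $\psi$.

\begin{proposition}\label{flat}
An algebra with fixed points which validates $\psi^\flat$ validates $\psi$. On the other hand, if $D\models\psi$ and $A\models\Box^d\bot\to\psi$, then $E\models\psi^\flat$.
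\end{proposition}
\begin{proof}
Fix values for the variables of $\psi$ in an algebra with fixed points. The variable $p$ occurs only positively in $t(p)^{\gamma_\psi}$, so this formula defines a monotone polynomial in $p$. Evaluate $p$ at a fixed point. Then the antecedent of $\psi^\flat$ has value $1$, and hence so does $\psi$.

In $\Omega_I$, the formula $\Box\bot$ is true only at $0$. So for $X\subseteq\omega$ we have
\[
\sigma(X)=\{0,1\}\cup(X+1),\qquad t(X)=\{2\}\cup(X+2).
\]
The only solution of $X=t(X)$ is the set of positive even numbers. But for $b\in E$ the set $\rho(b)\cap\omega$ has density $0$ or $1$. As $\Omega_I$ is a generated subframe, $\|p\leftrightarrow t(p)\|_v\neq W$ for all $v$, and Proposition \ref{key}(ii) applies.
\end{proof}

\subsection{Truncations}

For the second construction, copy $0$ sees only a reflexive point.

\begin{definition}
Make $A^{d+1}\times\two$ an algebra as follows. The last coordinate carries the operations of $\circ$. The other coordinates carry steps (i) and (ii) of Definition \ref{graft}, with the last coordinate in place of $y_0$. The \emph{truncation} $A^{[d]}$ is the subalgebra of coherent elements.
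\end{definition}

\begin{proposition}\label{trunc}
Let $A$ be an algebra and $L$ a logic.
\begin{enumerate}
\item $A^{[d]}$ refutes every formula of modal depth at most $d$ which $A$ refutes.
\item If $A/\Box^d0\models L$, then $A^{[d]}\models L_g$.
\item If $\B_0$ is locally tabular, then $A^{[d]}$ and $A/\Box^d0$ are locally finite.
\item If $\B=\iK$ and $A$ is the algebra of a frame, of an image-finite frame, or of a finite frame, then so is $A^{[d]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i) follows from Lemma \ref{tower}(ii). For (ii), induction on $n$ shows that in $A^{[d]}$ the element $\Box^n0$ has last coordinate $0$ and satisfies $\pi_i(\Box^n0)\le\Box^i0$ for all $i$. By Lemma \ref{tower}(i), it lies below every value of every $\psi\in L$.

For (iii), take finitely many elements of $A^{d+1}\times\two$. Let $H_0$ be the Heyting subalgebra of $A$ generated by their $0$-th coordinates. Let $H_{i+1}$ be generated by their $(i+1)$-th coordinates and all $\hs\bar a$ with $\bar a$ in $H_i$. Each $H_i$ is finite, and $H_0\times\dots\times H_d\times\two$ is a subalgebra containing the given elements. So $A^{[d]}$ is locally finite. By Lemma \ref{tower}, it maps onto $A/\Box^d0$.

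For (iv), let $A$ be the algebra of a frame $X$, and let $X_i$ be the upset $\Box^i0$. Take $d+1$ copies of the poset $X$, identify $(x,i)$ with $(x,j)$ whenever $i<j$ and $x\in X_i$, and add an isolated point. The $X_i$ are increasing upsets, so the result is a poset $Y$ in which the principal upset of the class of $(x,i)$ is isomorphic to ${\uparrow}x$. The upsets of $Y$ are exactly the coherent tuples, and $\Box$ preserves their arbitrary intersections. Hence $\Box$ is induced by the relation $yRy'\iff y\notin\Box(Y\setminus{\downarrow}y')$, which satisfies $R={\le}\circ R\circ{\le}$.
\end{proof}

\section{Main Results}\label{main}

In this section we prove the dichotomy, and then study the logics of degree $1$. We begin with the logics which are not guarded.

\begin{theorem}\label{continuum}
Let $L$ be consistent and not guarded. Then there are logics $L_I\subsetneq L$, for $I\subseteq P$, such that:
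\begin{enumerate}
\item $L_I$ and $L$ are validated by the same algebras with fixed points;
\item $L_I\oplus L_J=L$ whenever $I\neq J$.
\end{enumerate}
In particular, $\deg_\C(L)=2^{\aleph_0}$ for every semantics $\C$.
\end{theorem}
\begin{proof}
Choose an $L_g$-algebra $A$ refuting some $\varphi\in L$, and a nontrivial $L$-algebra $D$. Let $d$ be the modal depth of $\varphi$, and put
\[
E_I=E(A,D,d,\Omega_I),\qquad L_I=L\cap\Log(E_I).
\]
By Lemma \ref{refute}, $\varphi\notin L_I$. Every $\psi\in L$, of whatever depth, satisfies the assumptions of Proposition \ref{key}. By Proposition \ref{flat} we have $\psi^\flat\in L_I$ for all $\psi\in L$, and (i) follows.

For $n\geq 1$, the formula $\sigma^n(\bot)$ defines $\{0,\dots,n\}$ in $\Omega_I$. So for $n\in P$ the variable-free formula
\[
\delta_n=\big(\sigma^n(\bot)\wedge\neg\sigma^{n-1}(\bot)\big)\to\Box\neg\Box\bot
\]
is true throughout $\Omega_I$ if and only if $n\notin I$. Suppose that $n\in I\setminus J$ and $\psi\in L$. Proposition \ref{key} gives $\delta_n[\psi]\in L_J$ and $\delta_n\langle\psi\rangle\in L_I$, so $\psi\in L_I\oplus L_J$. This proves (ii). It follows that the $L_I$ are pairwise distinct. Finally, there are at most $2^{\aleph_0}$ logics.
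\end{proof}

We do not know in advance that guarded logics are complete. The following lemma lets us do without that.

\begin{lemma}\label{dense}
If $L'\subsetneq L$, then there is a consistent logic $M$ which is not guarded and satisfies $L'\subseteq M\subseteq L$.
\end{lemma}
\begin{proof}
For an algebra $A$, let $A^+$ be $A\times\two$, with the operations of $A$ in the first coordinate and the step $\tau_{A\times\two}$ in the second. In $A^+$ every $\Box^j0$ has second coordinate $0$. Hence, for any logic $M$, if $A\models M$ then $A^+\models M_g$.

The logic $L'$ is consistent, so we may assume that it is guarded. If $L$ is inconsistent, take $M=\Log(\circ)$, which contains $L'$. The formula $p\to\Box p$ belongs to $M$, but fails in $\circ^+$ at $p=(0,1)$. So $M$ is not guarded.

If $L$ is consistent, we may assume that it is guarded as well. Then $\Box^n\bot\to\varphi\notin L'$ for some $n$ and some $\varphi\in L$. By \eqref{quot}, there is an $L'$-algebra $A$ with $\Box^n0=1$ which refutes $\varphi$. Take $M=L\cap\Log(A)$. The formula $\Box\varphi\vee\Box^n\bot$ belongs to $M$. Under a valuation in $A^+$ refuting $\varphi$ in the first coordinate, its value has second coordinate $0$. So $M$ is not guarded.
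\end{proof}

\begin{theorem}[Dichotomy]\label{dichotomy}
Over every base and for every semantics $\C$, every logic has degree $1$ or $2^{\aleph_0}$.
\end{theorem}
\begin{proof}
Suppose that two different logics are validated by the same members of $\C$. Their join is validated by these same members, and properly contains one of the two. All logics in the resulting interval have the same members of $\C$, and hence the same degree. By Lemma \ref{dense} and Theorem \ref{continuum}, this degree is $2^{\aleph_0}$.
\end{proof}

\begin{remark}
Condition (W) cannot be dropped. The logic $\iK\oplus\Box\bot$ has rank 1, and its extensions correspond to the superintuitionistic logics. By \cite{BBM}, their degrees of fmp take all positive integer values.
\end{remark}

When $\B_0$ is locally tabular, the other half of Blok's theorem holds unchanged. This applies, for instance, to each system of Example \ref{bases} over G\"odel--Dummett logic or over a logic of finite depth.

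\begin{theorem}\label{tabular}
Let $\B_0$ be locally tabular, and let $\C$ be a semantics containing all finite algebras. Then every guarded logic has the fmp, and the following are equivalent for a consistent logic $L$:
\begin{enumerate}
\item $\deg_\C(L)=1$;
\item $L$ is guarded;
\item $L$ is a union-splitting.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be guarded, and let $A$ be an $L$-algebra refuting a formula of depth $d$. By Proposition \ref{trunc}, $A^{[d]}$ is a locally finite $L$-algebra refuting it. So $L$ has the fmp. In particular, $\B$ has the fmp.

Theorem \ref{continuum} shows that (i) implies (ii). Together with Lemma \ref{splitting}, it shows that (iii) implies (ii).

To see that (ii) implies (iii), we use Jankov formulas, as in the classical case. Let $F$ be a finite subdirectly irreducible algebra with $\Box^n0=1$. Choose $s\ne1$ in $F$ which is identified with $1$ by every congruence other than equality. Let $\Delta$ be the conjunction of the formulas $p_{f(\bar a)}\leftrightarrow f(p_{\bar a})$, for all operations $f$, including constants, and all $\bar a$ in $F$. Put
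\[
\chi_F=(\Box^n\bot\wedge\Box^{\le n}\Delta)\to p_s .
\]
The valuation $p_a\mapsto a$ refutes $\chi_F$ in $F$. Suppose that $v$ refutes $\chi_F$ in $A$, and let $e$ be the value of the antecedent. Since $\Box^n0\le\Box^{n+1}a$ for all $a$, we have $e\le\Box e$. The map $a\mapsto v(p_a)$ induces a homomorphism $F\to A/e$ which does not send $s$ to $1$, and so is an embedding. Thus a logic omits $\chi_F$ if and only if it is contained in $\Log(F)$. Hence $\B\oplus\chi_F$ is a splitting.

A guarded $L$ contains $\chi_F$ for every such $F$ which refutes $L$. Conversely, suppose that $A$ refutes $L$. Then so does some $A/\Box^n0$. This algebra is locally finite, so $L$ is refuted by a subdirectly irreducible quotient $F$ of one of its finite subalgebras. As $F$ refutes $\chi_F$, so does $A$. Hence these formulas axiomatize $L$, which proves (iii).

Finally, assume (ii) and (iii), and let $L'$ have the same finite algebras as $L$. Then $L'\subseteq L$ by the fmp of $L$, and $L\subseteq L'$ by Lemma \ref{splitting}. This proves (i).
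\end{proof}

For the rest of this section let $\B=\iK$, and let $\C$ consist of all frames, of the image-finite frames, or of the finite frames. Note that if $A\in\C$ then $A/\Box^n0\in\C$, as it is the algebra of a generated subframe.

\begin{lemma}\label{filtration}
If a $\C$-complete logic $M$ contains $\Box^n\bot$, then $M'=\iK\oplus\{\Box^n\bot\to\psi:\psi\in M\}$ is $\C$-complete.
\end{lemma}
\begin{proof}
Let $\varphi\notin M'$, and let $\Sigma$ be the set of subformulas of $\varphi$ and $\Box^n\bot$. Let $T$ be the finite set of intersections of $\Sigma$ with prime $M'$-theories. Some member of $T$ omits $\varphi$. By the usual properties of the canonical model, for every $s\in T$:
\begin{itemize}
\item if $\alpha\to\beta\in\Sigma\setminus s$, then some $s'\in T$ includes $s\cup\{\alpha\}$ and omits $\beta$;
\item if $\Box\alpha\in\Sigma\setminus s$, then some $s'\in T$ includes $\{\beta:\Box\beta\in s\}$ and omits $\alpha$.
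\end{itemize}
Let $T_1$ consist of the members of $T$ containing $\Box^n\bot$, and let $T_0=T\setminus T_1$. For $s\in T_1$ we have $\bigwedge s\to\bigvee(\Sigma\setminus s)\notin M$, since a prime $M'$-theory containing $\Box^n\bot$ includes $M$. So there are a model $N_s$ on an $M$-frame in $\C$ and a point $x_s\in N_s$ at which the true members of $\Sigma$ are exactly those of $s$.

Let $X$ be the disjoint union of $T_0$ and these models. For $x\in N_s$, let $\mathrm{tp}(x)$ be the set of members of $\Sigma$ true at $x$. For $s\in T_0$, put $x_s=s$ and $\mathrm{tp}(s)=s$. Keep each $N_s$ as a generated subframe, and for $s\in T_0$ define
\begin{align*}
s\le x&\iff (x\in T_0\text{ and }s\subseteq x),\text{ or }(x_{s'}\le x\text{ in }N_{s'}\text{ for some }s'\in T_1\text{ with }s\subseteq s'),\\
sRx&\iff\{\beta:\Box\beta\in s\}\subseteq\mathrm{tp}(x).
\end{align*}
Then $\le$ is a partial order and $\mathrm{tp}$ is monotone. Also, $xRx'$ and $\Box\beta\in\mathrm{tp}(x)$ always imply $\beta\in\mathrm{tp}(x')$. These facts give $R={\le}\circ R\circ{\le}$. As $T$ is finite, $X$ belongs to $\C$.

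Make $p$ true at $x$ when $p\in\mathrm{tp}(x)$. By induction, $\alpha\in\Sigma$ is true at $x$ if and only if $\alpha\in\mathrm{tp}(x)$. Indeed, this is clear on the $N_s$, and at points of $T_0$ the witnesses for false implications and boxes are the points $x_{s'}$ supplied above. So $X$ refutes $\varphi$. Moreover, $\Box^n\bot$ is true exactly on the union of the $N_s$, whose frame validates $M$. By \eqref{quot}, $X$ validates $M'$.
\end{proof}

\begin{theorem}\label{slices}
A consistent logic $L$ has $\deg_\C(L)=1$ if and only if it is guarded and, for each $n$, no other logic containing $\Box^n\bot$ has the same frames in $\C$ as $L_n=L\oplus\Box^n\bot$.
\end{theorem}
\begin{proof}
Suppose that the two conditions hold. The logic of the $\C$-frames of $L_n$ has those same frames, so $L_n$ is $\C$-complete. Let $\varphi\notin L$ have depth $d$. By Lemma \ref{filtration} for $M=L_d$, some $A\in\C$ with $A/\Box^d0\models L$ refutes $\varphi$. By Proposition \ref{trunc}, $A^{[d]}$ belongs to $\C$, validates $L_g=L$, and refutes $\varphi$. So $L$ is $\C$-complete. If $L'$ has the same frames in $\C$, then $L'\subseteq L$, and $L'\oplus\Box^n\bot=L_n$ for all $n$. Hence $L=L_g=L'_g\subseteq L'$.

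Conversely, let $\deg_\C(L)=1$. Then $L$ is $\C$-complete, and it is guarded by Theorem \ref{continuum}. By \eqref{quot}, each $L_n$ is $\C$-complete. Let $M$ contain $\Box^n\bot$ and have the same frames in $\C$ as $L_n$, so that $M\subseteq L_n$. Suppose that $A\in\C$ validates $L\cap M$. This logic contains $\Box^n\bot\to\psi$ for all $\psi\in M$. So $A/\Box^n0$ validates $M$, and hence $L$. For $\varphi\in L$, the algebra $A$ therefore validates $\Box^n\bot\to\varphi$. It also validates $\varphi\vee\Box^n\bot\in L\cap M$, and so it validates $\varphi$. Thus $L\cap M$ has the same frames in $\C$ as $L$. It follows that $L\cap M=L$, and $M=L_n$.
\end{proof}

For a superintuitionistic logic $S$, put $S^\sharp=\iK\oplus\{\Box\bot\to\varphi:\varphi\in S\}$. We regard posets as frames with $R=\emptyset$.

\begin{corollary}\label{si}
If $S$ is the only superintuitionistic logic with its posets in $\C$, then $\deg_\C(S^\sharp)=1$. Otherwise $\deg_\C(S^\sharp)=2^{\aleph_0}$.
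\end{corollary}
\begin{proof}
Logics containing $\Box\bot$ correspond to superintuitionistic logics, and $S^\sharp\oplus\Box\bot$ corresponds to $S$. So the second claim follows from Theorems \ref{slices} and \ref{dichotomy}. In the first case $S$ is complete for its posets in $\C$, so $S^\sharp$ is $\C$-complete by Lemma \ref{filtration}. A logic $L'$ with the same frames in $\C$ is therefore contained in $S^\sharp$. It also satisfies $L'\oplus\Box\bot=S^\sharp\oplus\Box\bot$, and so contains $S^\sharp$.
\end{proof}

\begin{corollary}
Among the extensions of $\iK$ of degree $1$ for the class of all frames, there is one without the fmp, and there is a consistent one which is not a union-splitting.
\end{corollary}
\begin{proof}
It is shown in \cite{BBM} that the Kuznetsov--Ger\v{c}iu logic $\mathsf{KG}$, which has finite width, is a union-splitting over $\IPC$ and has an extension of degree of fmp $2$. So there are superintuitionistic logics $S_0\subsetneq S_1$, both containing $\mathsf{KG}$, which are the only ones with their finite posets. Logics of finite width are Kripke complete \cite{Fine74b,Sobolev}. Hence each $S_i$ is the only superintuitionistic logic with its posets, and $S_i^\sharp$ has degree $1$. But $S_0^\sharp\subsetneq S_1^\sharp$ have the same finite frames. So $S_0^\sharp$ lacks the fmp. Since $\iK$ has the fmp, Lemma \ref{splitting} shows that $S_1^\sharp$ is not a union-splitting.
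\end{proof}

\section{Applications}\label{apps}

We return to an arbitrary base, and draw three further consequences of the graft construction.

\subsection{Explicit Incomplete Axiomatizations}

Any logic refuted in an algebra with $\Box0=0$ fails to be guarded. The classical frame consisting of two irreflexive points which see each other refutes all of
\[
\Box p\to p,\qquad\Box p\to\Box\Box p,\qquad p\to\Box p,\qquad\Box(\Box p\to p)\to\Box p .
\]
So over $\iK$, $\mathsf{CK}$ or $\IK$, every consistent logic containing one of these formulas has degree $2^{\aleph_0}$. For finitely axiomatizable logics we can say more.

\begin{theorem}\label{explicit}
Let $L=\B\oplus\varphi$ be consistent and not guarded, and form $\varphi^\flat$ with $d$ the modal depth of $\varphi$. Then $\B\oplus\varphi^\flat$ is a proper sublogic of $L$ with the same algebras with fixed points. Moreover, $L$ has $2^{\aleph_0}$ immediate predecessors with this property.
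\end{theorem}
\begin{proof}
Some $L_g$-algebra refutes $\varphi$, so we can use this $\varphi$ in the proof of Theorem \ref{continuum}. Each $E_I$ validates $\varphi^\flat$ and refutes $\varphi$, which with Proposition \ref{flat} gives the first claim. By Zorn's lemma, extend $L_I$ to a logic $M_I$ maximal among the sublogics of $L$ omitting $\varphi$. It is an immediate predecessor of $L$. The $M_I$ are distinct because $L_I\oplus L_J=L$ for $I\ne J$.
\end{proof}

\begin{example}
Take $\B=\iK$, $\varphi=q\vee\neg q$, $d=0$ and $D=\circ$. Let $A$ be any Heyting algebra, with $\Box$ the identity. The graft validates $\varphi^\flat$, and $\pi_0$ maps its Heyting reduct onto $A$. So $\iK\oplus\varphi^\flat$ is a finitely axiomatized conservative extension of $\IPC$, although all its complete algebras are Boolean.
\end{example}

\subsection{Undecidability of Axiomatization Problems}

Chagrov proved that, for a consistent finitely axiomatizable classical logic other than a union-splitting, one cannot decide whether a formula axiomatizes it (see \cite[Chapter 17]{CZ} for the method, and \cite{Takahashi} for the statement and its converse). His scheme can be run inside a graft.

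\begin{theorem}\label{undec}
Let $L=\B\oplus\varphi$ be consistent and not guarded. It is undecidable whether a formula $\chi$ satisfies $\B\oplus\chi=L$. This remains so for formulas $\chi\in L$ which are valid in the same algebras with fixed points as $\varphi$.
\end{theorem}
\begin{proof}
We reduce from the word problem for finitely presented semigroups, which is undecidable \cite{Post}. An instance consists of generators $1,\dots,r$, finitely many relations $l_j=l'_j$, and two words $u,u'$, all words being nonempty. Write $\blacklozenge$ for $\neg\Box\neg$, and put
\[
\kappa_a=\blacklozenge^a\top\wedge\Box^{a+1}\bot,\qquad
\mathsf X_a\,p=\blacklozenge\big(\blacklozenge\kappa_a\wedge\blacklozenge(p\wedge\neg\kappa_a)\big),\qquad
\mathsf X_{a_1\dots a_k}=\mathsf X_{a_1}\cdots\mathsf X_{a_k}.
\]
With $p$ not in $\varphi$ and $d$ the depth of $\varphi$, let
\begin{gather*}
\lambda=(p\vee\neg p)\wedge\bigwedge\nolimits_j(\mathsf X_{l_j}p\leftrightarrow\mathsf X_{l'_j}p),\qquad
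\varepsilon=\mathsf X_{u'}\blacklozenge\kappa_0\to\mathsf X_{u}\blacklozenge\kappa_0,\\
\chi=\varphi^\flat\wedge\lambda[\varphi]\wedge\varepsilon\langle\varphi\rangle .
\end{gather*}
Then $\chi\in L$, and by Proposition \ref{flat} it is valid in the same algebras with fixed points as $\varphi$. We show that $\varphi\in\B\oplus\chi$ if and only if $u=u'$ in the semigroup.

Suppose that $u=u'$. Then $\varepsilon\in\iK\oplus\lambda$, by substitution and replacement of equivalents. Consider the $\Box$-formulas $\theta$, in variables not occurring in $\varphi$, such that $\theta[\varphi]\in\B\oplus\chi$. They include $\lambda$, the axioms of $\IPC$, and the instances of $\Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)$. They are closed under modus ponens and substitution. They are also closed under necessitation, because $(\Box\theta)^{\gamma_\varphi}=\Box(\theta[\varphi])$. Hence $\varepsilon[\varphi]\in\B\oplus\chi$, and with $\varepsilon\langle\varphi\rangle$ this gives $\varphi$.

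Suppose that $u\neq u'$. Let $Q$ be the semigroup with an identity adjoined. Extend $\Omega_\emptyset$ to a frame on $W=\omega\sqcup Q\sqcup(Q\times\{1,\dots,r\})$ as follows. Each $x\in Q$ sees all pairs $(x,a)$. The pair $(x,a)$ sees $xa\in Q$ and $a\in\omega$. The element $u'\in Q$ also sees $0\in\omega$.

Every point outside $\omega$ starts an infinite path, so $\kappa_a$ is true only at $a\in\omega$. For $a\geq1$, the only points which see both $a$ and another point are the pairs $(x,a)$. So $\mathsf X_ap$ is true exactly at those $x\in Q$ for which $p$ is true at $xa$. Thus $W$ validates $\lambda$, while the variable-free formula $\varepsilon$ fails at the identity. Take an $L_g$-algebra $A$ refuting $\varphi$ and a nontrivial $L$-algebra $D$. By Propositions \ref{key} and \ref{flat}, the graft $E(A,D,d,W)$ validates $\chi$. By Lemma \ref{refute}, it refutes $\varphi$.
\end{proof}

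\subsection{Consistency over Fischer Servi Logic}

Makinson's theorem holds over $\iK$. Indeed, let $A$ be nontrivial. If $\Box0=0$, then $\{0,1\}$ is a subalgebra of $A$, and otherwise it is a two-element subalgebra of $A/\Box0$. So there are exactly two maximal consistent logics, and consistency is decidable. Over $\IK$ the situation resembles instead that of classical bimodal logic \cite{Thomason72,Thomason82}.\footnote{Extensions of $\IK$ are also the subject of Grefe's thesis \cite{Grefe}, which we have not been able to consult.}

\begin{theorem}
There are $2^{\aleph_0}$ maximal consistent extensions of $\IK$ which have no nontrivial algebra with fixed points, and in particular no nonempty Kripke frame. It is undecidable whether $\IK\oplus\chi$ is consistent.
\end{theorem}
\begin{proof}
We modify the graft, using the steps $\tau_H$ of Example \ref{bases}. Take $d=0$, omit the factor $D$, and let $A$ be the Heyting chain $0<m<1$. At coordinate $0$, evaluate at $y_0$ and apply the step from $\two$ to $A$ given by
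\[
\Box0=\Diamond0=0,\qquad\Box1=1,\qquad\Diamond1=m .
\]
This step validates the axioms of $\IK$. For the last axiom the only case to check is $p=1$, $q=0$, where the antecedent is $m\to0=0$. So we obtain a nontrivial $\IK$-algebra $E$.

The equations \eqref{spread} still hold, and they give $\Box^{\le3}b=0$ for all $b\ne1$. The element $b=\Diamond1$ has $\pi_0b=m$, and $b(z)=1$ for all $z\in Z$. The computation in the proof of Proposition \ref{key} therefore gives $\Box^{\le2}\Diamond1=g$. Now redefine $\gamma_\bot$ to be $\Box^{\le2}\Diamond\top$. The last paragraph of that proof, with $c=0$, shows that conclusions (i) and (ii) of Proposition \ref{key} hold for $\psi=\bot$. As in Proposition \ref{flat}, it follows that $E\models\bot^\flat$, and that no nontrivial algebra with fixed points validates $\bot^\flat$.

Let $E_I$ be the modified graft with $W=\Omega_I$. If $n\in I\setminus J$, then $E_J\models\delta_n[\bot]$ and $E_I\models\delta_n\langle\bot\rangle$. So the logics $\Log(E_I)$ are consistent, but any two of them have an inconsistent join. Extending each to a maximal consistent logic proves the first claim. For the second, repeat the proof of Theorem \ref{undec} with $\varphi=\bot$ and the modified graft. It shows that $\IK\oplus\chi$ is inconsistent if and only if $u=u'$.
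\end{proof}

\begin{remark}
In the modified graft, $\Box0=0$ and $\Diamond1\ne1$. So $\IK\oplus\Diamond\top$ is not guarded and has degree $2^{\aleph_0}$, whereas its classical counterpart $\mathsf{KD}$ has degree $1$ over $\mathsf K$.
\end{remark}

\section{Conclusions and Future Work}\label{concl}

We have shown that Blok's dichotomy needs neither classical logic nor the finite model property. It follows from normality, axioms of rank 1, and the existence of states which see a whole space. In particular, the image-finite coalgebras of \cite{AB} either determine a logic or are shared by continuum many logics, and the second case occurs for every consistent logic which is not guarded.

Our description of the logics of degree $1$ is complete when the propositional part of the base is locally tabular. Over $\iK$ it is only a reduction. By Corollary \ref{si}, a full description would include one of the superintuitionistic logics of degree $1$, which we have not attempted. Over $\IK$ we do not know whether the reduction of Theorem \ref{slices} holds, since the construction in Lemma \ref{filtration} need not respect the confluence conditions on frames.

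Normality is used to glue the copies in a tower, so our results do not cover the non-normal neighbourhood logic considered in \cite{AB}. It would be interesting to know exactly which of the intuitionistic liftings introduced there satisfy the dichotomy.

\end{document}
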